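\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{subsec}[thm]{}
\newtheorem{notation}[thm]{Notation}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newenvironment{myeq}{\refstepcounter{thm}\begin{equation}\tag{\thethm}}{\end{equation}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Pl}{\mathbb P^1}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
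\newcommand{\QQ}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\uK}{\underline K}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Universal coefficient theorems for actions of finite $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite $2$-groups $G$ for which the bootstrap class in $KK^G$ satisfies a universal coefficient theorem with respect to finitely many $K$-groups. They are the Klein four group and the cyclic groups of order at most $8$. The proof turns the question into one about lattices over a Mackey algebra. Working one prime at a time, we then obtain a universal coefficient theorem for further groups, among them $A_4$, $A_5$ and all groups of square-free order.
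\end{abstract}

\section{Introduction}

The universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS} turns the Kirchberg--Phillips theorem into a classification by $K$-theory. Gabe and Szab\'o \cite{GS} have shown that two pointwise outer actions of a finite group $G$ on stable Kirchberg algebras are cocycle conjugate exactly when they are $KK^G$-equivalent. One is therefore led to ask which finite groups have a UCT.

Let $\mathfrak B^G\subset KK^G$ be the equivariant bootstrap class, and $\TT^G$ its subcategory of compact objects. A \emph{test object} is a generator $C$ of $\TT^G$ such that $\Sigma C$ is a summand of a finite sum of copies of $C$. Any finite generating family gives one, by adding up its members and their suspensions. Put $\Lambda=KK^G_0(C,C)$, and regard $hA=KK^G_0(C,A)$ as a $\Lambda$-module. We say that $G$ has a \emph{finite UCT} if, for some test object, there is a natural exact sequence
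\begin{myeq}\label{uct}
0\to \Ext^1_\Lambda(h\Sigma A,hB)\to KK^G_0(A,B)\xrightarrow{\ h\ } \Hom_\Lambda(hA,hB)\to 0
\end{myeq}
for all $A\in\mathfrak B^G$ and $B\in KK^G$. In that case $h$ classifies $\mathfrak B^G$, and every module isomorphism lifts to a $KK^G$-equivalence.

K\"ohler \cite{Ko} proved that groups of prime order have a finite UCT, and Meyer \cite{Me} applied this to actions on Kirchberg algebras. For general $G$, Dell'Ambrogio \cite{De} constructed a spectral sequence from Mackey modules. It collapses rationally \cite{BDM}, and there is a UCT after inverting $|G|$ \cite{MN1}. The best integral result we know in the literature is that of Meyer and Nadareishvili \cite{MN2} for cyclic groups of square-free order. They point out that their invariant fails as soon as a prime is repeated, as it is in the Klein four group $V_4$. In this paper we answer the question for all $2$-groups.

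\begin{mysubsection}{Results for $2$-groups}
The main result follows from Theorems \ref{exist} and \ref{nonexist} below.
\begin{thm}\label{main}
A finite $2$-group has a finite UCT if and only if it is the Klein four group or is cyclic of order at most $8$.
\end{thm}
The rings $\Z_2[V_4]$ and $\Z_2[C_8]$ have infinitely many indecomposable lattices, so a finite UCT does not require finite representation type. The groups in the theorem are the $2$-groups whose $2$-adic group ring is not wild \cite{Di}.
\end{mysubsection}

\begin{mysubsection}{Results for other groups}
Both directions are proved in a wider setting.
\begin{thm}\label{exist}
Suppose that the odd part of $|G|$ is square-free. Suppose also that a Sylow $2$-subgroup is either elementary Abelian of order at most $4$, or a cyclic direct factor of $G$ of order at most $8$. Then $G$ has a finite UCT.
\end{thm}
\begin{thm}\label{nonexist}
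If a finite group has a finite UCT, then its Sylow $2$-subgroups are Klein four groups or cyclic of order at most $8$.
\end{thm}
\begin{cor}
Every group of square-free order has a finite UCT. The alternating group $A_n$ has one if and only if $n\leq 5$, and the symmetric group $S_n$ if and only if $n\leq 3$.
\end{cor}
We make no claim about groups not covered by these two theorems. The test objects come from a finiteness argument, and we do not give a presentation of $\Lambda$.
\end{mysubsection}

\begin{mysubsection}{Methods}
Basu and Ghosh \cite{BG} compute the $RO(G)$-graded cohomology of a point, for $G$ cyclic of square-free order, by two devices. They compare the two cofibre sequences that contain the unit sphere of a character. They also factor Mackey functors as external products over the primes, so that the torsion at $p$ is governed by the Sylow $p$-subgroup. We carry both over to $K$-theory. The first gives Lemma \ref{gysin}, which leads to the description of $G$-algebras by lattices. The second reduces Theorem \ref{exist} to Sylow subgroups.

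It then remains to find a rigid lattice that is perpendicular to only finitely many indecomposables. The passage from there to a UCT follows Auslander's argument for representation dimension \cite{Au1}. Perpendicular categories of rigid objects are used in this way in cluster tilting theory \cite{IY,BIKR}. Further sources are credited where they are used.
\end{mysubsection}

\begin{mysubsection}{Organization of the paper}
Section \ref{sec:uct} gives a criterion for a finite UCT, and Section \ref{sec:lat} translates it into a statement about lattices. That statement is proved for $V_4$ in Section \ref{sec:klein}, and for $C_4$ and $C_8$ in Section \ref{sec:cyc}. Sections \ref{sec:exist} and \ref{sec:non} prove Theorems \ref{exist} and \ref{nonexist}.
\end{mysubsection}

\begin{notation}
We write $\add X$ for the summands of finite sums of copies of $X$, and $\Z_p$ for the $p$-adic integers. A \emph{lattice} is a module that is finitely generated and free over $\Z$ or $\Z_p$. For a lattice $M$, let $M^\perp$ be the class of lattices $N$ with $\Ext^1(M,N)=0=\Ext^1(N,M)$. We call $M$ \emph{rigid} if $M\in M^\perp$. A class has \emph{finite type} if its members have only finitely many indecomposable summands, up to isomorphism.
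\end{notation}

\section{A criterion for a universal coefficient theorem}\label{sec:uct}

We first reduce \eqref{uct} to compact objects. The category $\TT^G$ is the thick subcategory generated by the algebras $C(G/H)$ with $H$ cyclic \cite{De}, \cite[Corollary 3.3]{MN1}. Its morphism groups are finitely generated, and its endomorphism rings are rationally semisimple \cite{BDM}.

\begin{lemma}\label{pd}
For a test object $C$, the following are equivalent.\\
a) The sequence \eqref{uct} exists and is exact.\\
b) The functor $h$ is full on $\TT^G$.\\
c) The module $hX$ has projective dimension at most $1$ for all $X\in\TT^G$.
\end{lemma}

\begin{proof}
Clearly a) implies b). Assume b); the next step is standard, compare \cite{Be}. Choose triangles $X_1\to C_0\to X$ and $X_2\to C_1\to X_1$ with $C_i\in\add C$, such that $h$ sends the second maps to surjections. Form the triangle $C_1\to C_0\to Y\xrightarrow{d}\Sigma C_1$. The image of $h(d)$ is $h\Sigma X_2\subset h\Sigma C_1$. Lift the surjection $hY\to h\Sigma X_2$ to $r\colon Y\to\Sigma X_2$. Morphisms out of $C_0$ are detected by $h$, so $r$ vanishes on $C_0$, and $r=r'd$ for some $r'$. Then $h(r')$ is a retraction onto $h\Sigma X_2$. Hence $hX_1$ is projective, which proves c).

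Assume c). By \cite[Theorem 4.4]{MNe}, the sequence \eqref{uct} holds whenever $hA$ has a projective resolution of length $1$. The module $hA$ is a filtered colimit of modules $hX$ with $X$ compact. So the kernel $F$ of a surjection from a free module onto $hA$ is flat. We show that $E=\Ext^1_\Lambda(F,M)$ vanishes for all $M$.

For an integer $d>0$, the module $F/d$ is flat over the finite ring $\Lambda/d$, hence projective. Thus $\Ext^{>0}_\Lambda(F,-)$ vanishes on modules killed by $d$. Applying this to the kernel and cokernel of $d\colon M\to M$ shows that $E$ is divisible.

On the other hand, $F$ is additively the sum of a free group and a group of bounded exponent. So a fixed multiple of any extension of $F$ splits over $\Z$. Clearing denominators in a separability idempotent of $\Lambda\otimes\Q$, we find a positive integer that kills all $\Z$-split extensions. Hence $E$ has bounded exponent, and $E=0$.
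\end{proof}

\begin{prop}\label{crit}
Let $C_0$ generate $\TT^G$, and let $\ZZ$ be the class of $X\in\TT^G$ such that $KK^G_*(C_0,X)$ is torsion-free. If $C_0\in\ZZ$, and $\ZZ\subset\add D$ for some $D\in\TT^G$, then $G$ has a finite UCT.
\end{prop}

\begin{proof}
The endomorphisms of $D$ that factor through $\ZZ$ form a finitely generated group. So they all factor through a single $C\in\ZZ$, and $\ZZ=\add C$. In particular $C$ is a test object. Given $X\in\TT^G$, choose a triangle $X_1\to C^n\to X$ with $hC^n\to hX$ surjective. Then $hX_1\to hC^n$ is injective, and so is $KK_*^G(C_0,X_1)\to KK_*^G(C_0,C^n)$. Therefore $X_1\in\ZZ=\add C$, and Lemma \ref{pd} applies.
\end{proof}

\section{Lattices over the Mackey algebra}\label{sec:lat}

In this section $G$ is a cyclic $p$-group or $V_4$. Let $P=P_G$ be the sum of the algebras $C(G/H)$ for $H\leq G$. When $G=V_4$, we add the algebra $M_2(\C)$ with the action given by the irreducible projective representation. The summands of $P$ are called \emph{vertices}. Put
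$$\Gamma=\Gamma_G=KK_0^G(P,P),\qquad \hG=\Gamma\otimes\Z_p,\qquad \uK_iX=KK_0^G(P,\Sigma^iX).$$
For a $\Gamma$-module $N$, we write $N_x$ for its value at the vertex $x$, and $N_H$ for its value at $C(G/H)$.

\begin{mysubsection}{The ring $\Gamma$}\label{ring}
We have $\uK_1P=0$, and $\Gamma$ is the Grothendieck ring of finite-dimensional equivariant $P$-bimodules. By Frobenius reciprocity, the simple bimodules and their duals are dual bases for the trace that counts identity bimodules. So $\Gamma$ is a symmetric order. For a lattice $N$ and a finitely generated projective $F$, it follows that
\begin{myeq}\label{sym}
\Hom(N,F)\cong\Hom(F,N)^*\quad\text{and}\quad\Ext^1(N,F)=0.
\end{myeq}

If $G$ is cyclic, $\Gamma$-modules are Mackey modules over the representation Green functor \cite{De}. For $K\leq H$, the morphisms between $C(G/K)$ and $C(G/H)$ in either direction are free of rank one over $\Z[\widehat K\times G/H]$, on restriction and transfer. The composites $\tr\circ\res$ and $\res\circ\tr$ are the sum of the characters of $H/K$ and the sum of the elements of $H/K$.

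If $G=V_4$, we arrange the vertices in the complete bipartite graph $K_{3,3}$. On one side are $C(G)$, $\C$ and $M_2(\C)$. On the other are the three $C(G/H)$ with $|H|=2$. Multiplying bimodules gives the following.
\begin{itemize}
\item The endomorphism ring of $x$ is $\Z[\Pi_x]$ for a Klein four group $\Pi_x$. This group is $G$ for $C(G)$, it is $\widehat G$ for $\C$ and $M_2(\C)$, and it is $\widehat H\times G/H$ for $C(G/H)$.
\item For adjacent $x,y$, restriction or transfer gives an arrow $N_x\to N_y$. The composite $N_x\to N_y\to N_x$ is $1+g_{xy}$, and $y\mapsto g_{xy}$ is a bijection from the neighbours of $x$ to $\Pi_x\setminus\{1\}$.
\item The morphisms between adjacent $x,y$ have rank $2$. They are spanned by the arrow and one other bimodule. Both $\Pi_x$ and $\Pi_y$ permute these two, with stabilizers $\langle g_{xy}\rangle$ and $\langle g_{yx}\rangle$.
\item The morphisms between distinct vertices on the same side have rank $1$. They are generated by the path of length two through any common neighbour.
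\end{itemize}
So $\Gamma$ is generated by the vertices and arrows, and $\Gamma\otimes\Q$ has ten simple components. The \emph{central} one occurs at all vertices, and each $\Pi_x$ acts trivially on it. The component of an edge $xy$ occurs only at $x$ and $y$. At $x$ it is the character of $\Pi_x$ with kernel $\langle g_{xy}\rangle$.

In both cases $\Gamma[1/p]$ is a product of matrix rings over rings $\Z[\zeta,1/p]$, with $\zeta$ a root of unity of $p$-power order. Hence it is separable over $\Z[1/p]$, and every $\hG$-lattice is the completion of a $\Gamma$-lattice.
\end{mysubsection}

\begin{mysubsection}{Algebras with even $K$-theory}
The following is the $K$-theoretic form of the comparison of cofibre sequences in \cite{BG}.

\begin{lemma}\label{gysin}
Let $K<H\leq G$, let $g$ generate $H/K$, and let $\chi$ be a character of $H$ with kernel $K$. If $\uK_1X=0$ and $N=\uK_0X$, then the periodic sequence
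$$\cdots\to N_H\xrightarrow{\res}N_K\xrightarrow{1-g}N_K\xrightarrow{\tr}N_H\xrightarrow{1-\chi}N_H\xrightarrow{\res}\cdots$$
is exact.
\end{lemma}

\begin{proof}
Compute $K^H_*(C(S(\chi))\otimes X)$ from each of the cofibre sequences
$$H/K_+\xrightarrow{1-g}H/K_+\to S(\chi)_+,\qquad S(\chi)_+\to S^0\to S^\chi,$$
using the Thom isomorphism in the second. In degree $0$, restriction identifies $\operatorname{coker}(1-\chi)$ with $\ker(1-g)$. In degree $1$, transfer identifies $\operatorname{coker}(1-g)$ with $\ker(1-\chi)$.
\end{proof}

We also need a theorem of Endo and Miyata \cite[Theorem 2.1]{EM}, in its $p$-adic form for our groups $G$. It says that a $\Z_p[G]$-lattice $L$ with $\widehat H^{\pm1}(H,L)=0$ for all $H\leq G$ is a permutation lattice.

\begin{prop}\label{even}
Let $X\in\TT^G$. If $\uK_1X=0$ and $N=\uK_0X$ is a lattice, then $X\in\add P$.
\end{prop}

\begin{proof}
Since $P$ generates $\TT^G$, it suffices to show that $N$ is projective, and this may be checked for $\widehat N=N\otimes\Z_p$. Put $L=N_e=K_0(X)$. For cyclic $H$, Lemma \ref{gysin} shows that $N_H\to L^H$ is onto, and that the $H$-coinvariants of $L$ are torsion-free. Thus $\widehat H^{\pm1}(H,L)=0$.

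For $H=G=V_4$, we use the sphere $S^2$ with the rotation action of $G\subset SO(3)$. The Thom isomorphism identifies $C_0(\mathbb R^3)$ with $\Sigma M_2(\C)$. As $\uK_1P=0$, we get $C(S^2)\cong\C\oplus M_2(\C)$ in $KK^G$. So $K_*^G(C(S^2)\otimes X)$ is even and torsion-free.

The octahedral cell structure has $0$-cells $G/H_i$ with $|H_i|=2$, and its other cells are free. The resulting spectral sequence starts from a complex
$$\textstyle\bigoplus_{i=1}^3 N_{H_i}\to L^3\to L^2,$$
and it collapses by parity. Hence the first cohomology of this complex vanishes, the second is torsion-free, and every $0$-cocycle comes from $K_0^G(C(S^2)\otimes X)$.

The second cohomology is the group of $G$-coinvariants of $L$, so $\widehat H^{-1}(G,L)=0$. As $N_{H_i}\to L^{H_i}$ is onto and $H_1(S^2)=0$, the first cohomology is the kernel of $H^1(G,L)\to\bigoplus_iH^1(H_i,L)=0$. So $H^1(G,L)=0$. Finally, an element of $L^G$ lifts to a $0$-cocycle. Therefore $L^G$ is generated by images of elements at the vertices $\C$ and $M_2(\C)$.

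In all cases $\widehat L$ is a permutation lattice, and the surjectivity statements give a map $\phi\colon F\to\widehat N$ from a projective $\hG$-module that is bijective at $e$. For the trivial summands when $G=V_4$, we choose elements at $\C$ and $M_2(\C)$ that project to a basis.

Both $F$ and $\widehat N$ satisfy Lemma \ref{gysin}. If $\phi_K$ is bijective, then $\phi_H$ is therefore bijective on the kernel and cokernel of $1-\chi$. As $1-\chi$ is topologically nilpotent, $\phi_H$ is bijective by Nakayama's lemma. The vertex $M_2(\C)$ is reached by applying Lemma \ref{gysin} to $X\otimes M_2(\C)$. So $\phi$ is an isomorphism.
\end{proof}
\end{mysubsection}

\begin{mysubsection}{From algebras to lattices}\label{setting}
We state the translation abstractly, since it will be applied to a second category. Let $\TT$ be an idempotent complete triangulated category with $\Sigma^2\cong\mathrm{id}$, whose morphism groups are finitely generated over $\Z$ or $\Z_2$. Let $P$ be an object with $\TT(P,\Sigma P)=0$, whose endomorphism ring $\Gamma$ is a symmetric order in a semisimple algebra. Put $\uK_iX=\TT(P,\Sigma^iX)$, and call $X$ a \emph{lattice object} if $\uK_0X$ and $\uK_1X$ are lattices. We assume:
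\begin{center}
(E)\quad Every lattice object $X$ with $\uK_1X=0$ lies in $\add P$.
\end{center}

\begin{prop}\label{transl}
Let $X,X'$ be lattice objects, with $N=\uK_0X$ and $N'=\uK_0X'$.\\
a) Every $\Gamma$-lattice is $\uK_0$ of a lattice object.\\
b) If $N\in\add N'$, then $X\in\add(X'\oplus\Sigma P)$.\\
c) The group $\TT_*(X,X')$ is torsion-free if and only if $N'\in N^\perp$.
\end{prop}

\begin{proof}
For a), realize a projective presentation in $\add P$ and take its cone. Conversely, choose $P_0\to X$ with $P_0\in\add P$ that is onto on $\uK_0$. Its fibre $P_1$ is a lattice object with $\uK_1P_1=0$, so $P_1\in\add P$. The triangle $P_1\to P_0\to X$ shows that $\TT(X,X')\to\Hom(N,N')$ is onto, and that its kernel consists of maps factoring through $\Sigma P_1$. The same holds for all pairs of lattice objects, which gives b).

The triangle also shows that the torsion of $\TT(X,\Sigma X')$ is the torsion of the cokernel of $\Hom(\uK_0P_0,N')\to\Hom(\uK_0P_1,N')$. This is $\Ext^1(N,N')$. Likewise, the torsion of $\TT(X,X')$ is $\Ext^1(N,\uK_1X')$.

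Let $F_1\to F_0$ be the presentation of $N'$ obtained from $X'$. Its kernel is $\uK_1X'$. By \eqref{sym}, $\Ext^1(N,\uK_1X')$ is the torsion of the cokernel of $\Hom(N,F_1)\to\Hom(N,F_0)$, and the transpose of this map is $\Hom(F_0,N)\to\Hom(F_1,N)$. A map of free modules and its transpose have the same elementary divisors. Hence $\Ext^1(N,\uK_1X')$ is isomorphic to $\Ext^1(N',N)$.
\end{proof}
\end{mysubsection}

For groups of prime order there is little to do.

\begin{lemma}\label{prime}
If $G=C_p$, then the $\hG$-lattices have finite type. If $\res$ and $\tr$ have torsion-free cokernels on both $N$ and $N'$, then $\Ext^1(N,N')=0$.
\end{lemma}

\begin{proof}
At each of the two vertices the endomorphism ring is $\Z_p[C_p]$. By \eqref{sym}, a free summand of $N_x$ splits off a projective summand of $N$. Suppose there is none. By the Diederichsen--Reiner theorem \cite{CR}, each $N_x$ is the direct sum of its invariants and a $\Z_p[\zeta_p]$-lattice. The maps $\res$ and $\tr$ kill the second summands, and on the invariants their composites are $p$. This leaves four non-projective indecomposables.

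In two of them, $\res$ or $\tr$ is multiplication by $p$. The other two are copies of $\Z_p[\zeta_p]$ at a single vertex. On any extension between these, $\res=\tr=0$, so the extension splits.
\end{proof}

\section{The Klein four group}\label{sec:klein}

Let $G=V_4$. All lattices in this section are $\hG$-lattices. We cut a lattice $N$ into two pieces and classify each. Let $N_0\subset N$ be the largest sublattice in the central component, and put $\bar N=N/N_0$. We call a lattice with no central component an \emph{edge lattice}.

For a vertex $x$ and a non-empty set $A$ of neighbours of $x$, let $U_{x,A}$ be the projection of the projective module at $x$ to the components of the edges $xy$, $y\in A$. Its value at $x$ is the group of tuples in $\Z_2^A$ with entries congruent modulo $2$. Its value at $y\in A$ is $\Z_2$, and its other values vanish. The arrow from $x$ to $y$ is the $y$-th coordinate, and the arrow back sends $1$ to twice the $y$-th basis vector. We write $U_x$ when $|A|=3$, and put
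$$M=\bigoplus_{x}\ \bigoplus_{|A|\geq2}U_{x,A}.$$
Automorphisms of $G$ permute these summands.

\begin{lemma}\label{rigid}
Every arrow has torsion-free cokernel on $M$, and $M$ is rigid.
\end{lemma}

\begin{proof}
On $U_{x,A}$, the arrows out of $x$ are onto. An arrow into $x$ is zero, or its image is spanned by twice a basis vector. That element is primitive because $|A|\geq2$.

An extension of edge lattices is an edge lattice, and among these $U_x$ is projective. If $A$ omits just $y$, there is a presentation $U_y\to U_x\to U_{x,A}\to0$. So $\Ext^1(U_{x,A},M)$ is the torsion of the cokernel of $M_x\to M_y$, which is zero.
\end{proof}

The next proof uses the method of Ringel and Roggenkamp for B\"ackstr\"om orders \cite{RR}. Recall that a vector space with three subspaces is a sum of one-dimensional configurations and copies of three distinct lines in a plane.

\begin{lemma}\label{edge}
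If $N$ is an edge lattice with $\Ext^1(N,M)=0$, then $N\in\add M$.
\end{lemma}

\begin{proof}
Let $L_{xy}$ be the projection of $N_x$ to the component of $xy$. The arrow $N_x\to N_y$ factors through $L_{xy}$. This gives maps $L_{xy}\rightleftarrows L_{yx}$ with both composites $2$. Let $V_{xy}$ be the cokernel of $L_{yx}\to L_{xy}$, an $\F_2$-vector space. Any bases of $V_{xy}$ and $V_{yx}$ lift to a decomposition of the pair $(L_{xy},L_{yx})$ into pairs of rank one.

The group $N_x$ contains the image of each $L_{yx}$. So it is the preimage in $\bigoplus_yL_{xy}$ of a subspace $V_x\subset\bigoplus_yV_{xy}$ that maps onto each factor. Decompose each $V_x$ together with its three quotients, and lift. We find that $N$ is a sum of lattices $U_{x,A}$ and lattices $D_x$. Here $D_x$ is defined like $U_x$, but its value at $x$ is the group of triples with even sum.

If $y,y',y''$ are the neighbours of $x$, there are exact sequences
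\begin{gather*}
0\to U_x\to U_{x,\{y,y'\}}\oplus U_{x,\{y,y''\}}\to U_{x,\{y\}}\to0,\\
0\to U_x\to\textstyle\bigoplus_{|A|=2}U_{x,A}\to D_x\to0.
\end{gather*}
The first maps are the projections, and the second take differences of coordinates on the same edge. By the Krull--Schmidt theorem, neither sequence splits. So $U_{x,\{y\}}$ and $D_x$ are not summands of $N$.
\end{proof}

\begin{lemma}\label{central}
The lattices in the central component have finite type.
\end{lemma}

\begin{proof}
Write $u$ and $v$ for vertices on the two sides of the graph. Paths of length two with the same ends agree on the central component. So the arrows $N_u\to N_v$ identify all six values with lattices in one vector space, and the structure reduces to the inclusions $2N_v\subset N_u\subset N_v$.

Put $L=\bigcap_vN_v$. The groups $2N_v$ and $N_u$ lie between $2L$ and $L$, so they give six subspaces of $L/2L$. The first three lie in the intersection of the last three. Split off the sum of the first three. The configuration then becomes the direct sum of two configurations, each with only three subspaces that are not zero or everything. These have finite type. Since a basis of $L/2L$ lifts to a basis of $L$, the lemma follows.
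\end{proof}

\begin{thm}\label{klein}
The lattice $M$ is rigid, and $M^\perp$ has finite type.
\end{thm}

\begin{proof}
Let $N,N'\in M^\perp$. Since $\Hom(N_0,M)=0$, the group $\Ext^1(\bar N,M)$ injects into $\Ext^1(N,M)=0$. So $\bar N\in\add M$ by Lemma \ref{edge}, and hence $\Ext^1(\bar N,N')=0$. Thus every map $N_0\to N_0'$ extends to a map $N\to N'$.

The functor $N\mapsto N_0$ is therefore full on $M^\perp$. Indecomposables have local endomorphism rings. So on the indecomposables with $N_0\neq0$, the functor preserves indecomposability and reflects isomorphism. There are finitely many of these by Lemma \ref{central}, and the others lie in $\add M$.
\end{proof}

\section{The cyclic groups of order $4$ and $8$}\label{sec:cyc}

Let $G$ be cyclic of order $2^{n-2}$, where $n=4$ or $5$. Fix a generator $\rho$ and a faithful character $\xi$. We prove the following by realizing $\hG$ in a category of matrix factorizations.

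\begin{thm}\label{cyclic}
There is a rigid $\hG$-lattice $M$ such that $M^\perp$ has finite type.
\end{thm}

\begin{mysubsection}{Matrix factorizations}
Let $S=\Z_2[[\xi-1,\rho-1]]$. This is a regular local ring of dimension $3$, with maximal ideal $\m$ and residue field $\F=\F_2$. Put
$$l_1=\rho-1,\qquad l_i=\xi^{2^{n-1-i}}+\rho^{2^{i-2}}\ \ (1<i<n),\qquad l_n=\xi-1,$$
and let $W=l_1\cdots l_n$, $f_i=l_1\cdots l_i$ and $f_i'=W/f_i$. The $l_i$ span $\m/\m^2$ and are pairwise independent there. The linear relations among them are spanned by
\begin{myeq}\label{rel}
l_1+l_2+l_3+l_4\ \ (n=4),\qquad l_1+l_2+l_3,\ \ l_3+l_4+l_5\ \ (n=5).
\end{myeq}

For $i<j$, the ring $S/(l_i,l_j)$ is a discrete valuation ring. It maps to $\overline\Q_2$, with $\rho$ and $\xi$ going to roots of unity of orders $2^{i-1}$ and $2^{n-j}$. So it is finite and free over $\Z_2$, and different pairs give different primes. Thus a non-maximal prime of $S$ contains at most two of the $l_i$.

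Let $\TT$ be the homotopy category of matrix factorizations of $W$. Equivalently, it is the stable category of maximal Cohen--Macaulay $S/W$-modules. Its morphism groups are supported on the curves $l_i=l_j=0$, so they are finitely generated over $\Z_2$. Let $P=\bigoplus_{i=1}^{n-1}S/f_i$.

\begin{lemma}\label{mf}
The pair $(\TT,P)$ satisfies the assumptions of \ref{setting}, with endomorphism ring $\hG$.
\end{lemma}

\begin{proof}
Write $X[f]$ for the kernel of $f$ on $X$. Then
$$\TT(S/f_i,X)=X[f_i]/f_i'X,\qquad \TT(S/f_i,\Sigma X)=X[f_i']/f_iX.$$
So $\TT(P,\Sigma P)=0$. For $i\leq j$, the morphisms between $S/f_i$ and $S/f_j$ in either direction are free of rank one over $S/(f_i,f_j')$. The generators are the projection and multiplication by $f_j/f_i$, and both their composites are $f_j/f_i$.

Put $a=\rho^{2^{i-1}}-1$ and $b=\xi^{2^{n-1-i}}-1$. Then $f_i-a\in(\rho-1)bS$ and $f_i'-b\in aS$, so $(f_i,f_i')=(a,b)$. Let $H_i\leq G$ have index $2^{i-1}$. It follows that $S/(f_i,f_j')=\Z_2[\widehat H_j\times G/H_i]$. Moreover, $l_{i+1}$ acts as $\tr\circ\res$ at $H_i$ and as $\res\circ\tr$ at $H_{i+1}$. Comparing with \ref{ring}, we get $\End(P)\cong\hG$.

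Now let $X$ be a lattice object with $X[f_i']=f_iX$ for all $i$. Then $L=X[f_{n-1}]/l_nX$ is a $\Z_2[G]$-lattice, on which $f_i$ acts as $\rho^{2^{i-1}}-1$. Put $u=f_{n-1}/f_i$, and let $m\in X[f_{n-1}]$.

If $f_im=l_nm'$, then $m'\in X[f_i']=f_iX$. So the class of $m$ has a representative in $X[f_i]$, and $\TT(S/f_i,X)\to L^{H_i}$ is onto. If $um\in f_i'X$, we may change the representative so that $um=0$. Then $m\in X[f_i']=f_iX$, and the class of $m$ lies in $f_iL$. So $u$ embeds $L/f_iL$ in $\TT(S/f_i,X)$, which is torsion-free.

By the theorem of Endo and Miyata, $L$ is a permutation lattice. We obtain a map $P'\to X$ with $P'\in\add P$ that induces an isomorphism on $\TT_*(S/f_{n-1},-)$. Now $\Sigma(S/f_{n-1})=S/l_n$ is a regular ring, so $\F$ lies in the thick subcategory that it generates. The cone of $P'\to X$ thus receives no maps from any shift of $\F$, and it is zero. This proves (E).
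\end{proof}
\end{mysubsection}

\begin{mysubsection}{Adjoining square roots}
Let $\A=(\Z/2)^n$, with basis $e_i$, and let $\delta=\sum e_i$. Consider the $\A$-graded ring
$$Y=S[s_1,\dots,s_n]/(s_i^2-l_i),\qquad \deg s_i=e_i.$$
Let $\DD$ be the stable category of graded $Y$-modules that are free of finite rank over $S$. Morphisms have degree $0$.

Localize at a non-maximal prime of $S$. All but at most two of the $s_i$ become units, and adjoining the others gives a regular ring. So objects of $\DD$ become projective, and the morphism groups of $\DD$ have finite length.

\begin{lemma}\label{root}
Suppose that $T\in\DD$ satisfies $T(\delta)\cong T$ and $\Ext^1(T,T)=0$. Suppose also that the indecomposables $X\in\DD$ with $\Ext^1(T,X)=0$ have bounded rank over $S$. Then Theorem \ref{cyclic} holds.
\end{lemma}

\begin{proof}
Send a graded module $X$ to the pair $(X_0,X_\delta)$, with the action of $s_1\cdots s_n$. At a prime of height one, at most one $s_i$ is a non-unit, so this is an equivalence there. Hence it is an equivalence on modules that are reflexive over $S$. It sends $S$-free modules to matrix factorizations of $W$, the twists $Y(a)$ to the factorizations of rank one, and the twist by $\delta$ to $\Sigma$.

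Suppose that $X$ and $X'$ are reflexive and correspond to matrix factorizations. Then $\Hom(X,X')$ is the module of $0$-cycles in a complex of free $S$-modules with cohomology $\TT_*(X,X')$. It follows that
$$H^2_\m\Hom(X,X')\cong H^0_\m\,\TT(X,\Sigma X').$$
So $\Hom(X,X')$ is $S$-free if and only if $\TT(X,\Sigma X')$ is torsion-free over $\Z_2$. If $X$ and $X'$ are themselves $S$-free, the first step of a projective resolution gives $H^2_\m\Hom(X,X')\cong\Ext^1(X,X')$.

Let $C\in\TT$ correspond to $T\oplus\bigoplus_aY(a)$. Then $P\in\add C$, $\Sigma C\cong C$, and $\TT_*(C,C)$ is torsion-free. So $M=\uK_0C$ is rigid by Proposition \ref{transl}. A lattice $N\in M^\perp$ is $\uK_0X$ for some $X\in\TT$ with $\TT_*(C,X)$ torsion-free. The corresponding reflexive module has $S$-free components $\Hom(Y(a),X)$, and $\Ext^1(T,X)=0$.

Hence $X$ is a sum of factorizations of bounded size. By the formula in Lemma \ref{mf}, localized at the primes $(l_i,l_j)$, the lattice $N$ is a sum of lattices of bounded rank. There are finitely many of these by the Jordan--Zassenhaus theorem \cite{CR}.
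\end{proof}

The group $\G=\Z\times\A$ acts on $\DD$ by shifts and twists. We write this action as $X\langle\mu\rangle$, and put $\Hom_\mu(X,X')=\DD(X,X'\langle\mu\rangle)$. We regard $\A$ as a subgroup of $\G$ and set
$$\iota=(1,0),\qquad c=(2,0),\qquad x_i=(1,e_i),\qquad\omega=\iota+\delta,\qquad\sigma=\iota+\omega.$$
Since $\Hom_S(Y,S)\cong Y(\delta)$, Auslander--Reiten duality \cite{Au2} says that
\begin{myeq}\label{serre}
\Hom_\mu(X,X')\ \text{ is Matlis dual to }\ \Hom_{\sigma-\mu}(X',X).
\end{myeq}
Let $k\in\DD$ be the object represented by the residue field. The objects $k\langle\mu\rangle$ generate $\DD$. Indeed, if a system of parameters of $S$ kills $\End_\DD(X)$, then $X$ is a summand of its Koszul complex, which is a module of finite length.

Adjoining to $S$ the square roots of three $l_i$ that generate $\m$ gives a regular local ring. The ring $Y$ is a complete intersection of codimension $n-3$ over it. The quadratic parts of the equations are obtained from \eqref{rel} by replacing $l_i$ with $s_i^2$. Sj\"odin's presentation \cite{Sj} then gives
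$$\Ext^*_Y(\F,\F)=\begin{cases}\F[t,\theta_1,\dots,\theta_4]/(\theta_i^2-t)& (n=4),\\ \F[t_1,t_2,\theta_1,\dots,\theta_5]/(\theta_i^2-\lambda_i)& (n=5).\end{cases}$$
Here $\theta_i$ has degree $x_i$, the Eisenbud operators $t,t_1,t_2$ have degree $c$, and
$$\lambda_1=\lambda_2=t_1,\qquad\lambda_3=t_1+t_2,\qquad\lambda_4=\lambda_5=t_2.$$

For $n=4$, the ring $\bigoplus_\mu\Hom_\mu(k,k)$ is obtained by inverting $t$, and it is a graded field. So every object of $\DD$ is a sum of objects $k\langle\mu\rangle$. These are finite in number, since $k\langle c\rangle\cong k$. Lemma \ref{root} applies with $T=0$. From now on $n=5$.
\end{mysubsection}

\begin{mysubsection}{Sheaves on the projective line}
By Gulliksen's theorem \cite{Gu}, $\bigoplus_{m\geq0}\Hom_{\mu+mc}(X,X')$ is finitely generated over $S[t_1,t_2]$. It defines a coherent sheaf $\EE_\mu(X,X')$ supported on $\Pl=\Pl_\F$, and $\EE_{\mu+c}=\EE_\mu(1)$. Burke and Walker \cite{BW} identify stable Ext with the hypercohomology of a complex with these cohomology sheaves. On a projective line this gives natural exact sequences
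\begin{myeq}\label{bw}
0\to H^1(\EE_{\mu-\iota})\to\Hom_\mu(X,X')\to H^0(\EE_\mu)\to0.
\end{myeq}
The cited results are stated without gradings. They apply in each degree, because the equations of $Y$ have degree $0$.

Put $\BB=\EE(k,k)$. This is a sheaf of $\G$-graded commutative algebras. For $a\in\A$ with $|a|$ non-zero entries,
$$\BB_{(m,a)}=\OO\big((m-|a|)/2\big)\ \text{ if } m\equiv|a|\bmod 2,$$
and $\BB_{(m,a)}=0$ otherwise. So $\BB$ lives in a subgroup $\mathbb L$ of index $2$, and $\G=\mathbb L\sqcup(\mathbb L+\delta)$. The stalks of $\BB$ are graded local rings, and the generic stalk is a graded field.

Multiplication into $\BB_\omega=\OO(-2)$ is a perfect pairing. Hence, for a coherent graded $\BB$-module $\GG$,
\begin{myeq}\label{frob}
\sHom_\BB(\GG,\BB)_\mu\cong\sHom_\OO(\GG_{\omega-\mu},\OO(-2)).
\end{myeq}
Each $X\in\DD$ gives a graded $\BB$-module $\FF X=\EE(k,X)$. We put $\HH(X,X')=\sHom_\BB(\FF X,\FF X')$. ``Locally free'' will mean locally free over $\BB$.

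\begin{lemma}\label{compare}
a) The map $\EE(X,X')\to\HH(X,X')$ is bijective at each point where $\FF X$ is free.\\
b) Suppose that $\FF X$ is torsion-free. Let $\bar\EE$ be the image of $\EE(X,X)$ in $\HH=\HH(X,X)$, and let $\PP\subset\HH$ be the ideal of maps that factor locally through free modules. Then $\PP\subset\bar\EE$, and
$$\sum_{\mu\in\G/\Z c}\dim\bar\EE_\mu/\PP_\mu=\frac12\sum_{\mu\in\G/\Z c}\dim\HH_\mu/\PP_\mu.$$
\end{lemma}

\begin{proof}
a) Suppose that $\FF X$ is free at $z$. There is a map to $X$ from a sum of objects $k\langle\mu\rangle$ that is bijective on the stalk of $\FF$ at $z$. Let $Z$ be its cone. Since the $k\langle\mu\rangle$ generate, $\EE(-,Z)_z=0$. In particular the identity of $Z$ vanishes at $z$, so $\EE(Z,-)_z=0$. This reduces the claim to $X=k$, where it is clear.

b) Let $\FF X$ and $\FF X'$ be torsion-free. The image $\bar\EE_\mu(X,X')$ in $\HH_\mu(X,X')$ is a vector bundle of full rank, by a) at the generic point. The kernel has finite length $\tau_\mu(X,X')$. Apply \eqref{serre} in degree $\mu+mc$ with $m\gg0$, and count lengths using \eqref{bw}. This gives
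$$\chi\big(\bar\EE_\mu(X,X')\big)+\chi\big(\bar\EE_{\omega-\mu}(X',X)\big)=\tau_{\sigma-\mu}(X',X)-\tau_\mu(X,X').$$

For the pair $(k,X)$, the last term vanishes. With \eqref{frob} we get
$$\chi\big(\bar\EE_{\omega-\mu}(X,k)\big)\geq-\chi(\FF_\mu X)=\chi\big(\HH_{\omega-\mu}(X,k)\big).$$
Hence $\bar\EE(X,k)=\HH(X,k)$, which implies $\PP\subset\bar\EE$.

For the pair $(X,X)$, sum over representatives $\mu$ of $\G/\Z c$. The right side cancels, so $\sum_\mu\big(\chi(\bar\EE_\mu)+\chi(\bar\EE_{\omega-\mu})\big)=0$. The sheaf $\PP$ is $\FF X\otimes_\BB\sHom_\BB(\FF X,\BB)$ modulo torsion. By \eqref{frob}, $\HH_\mu\cong\sHom_\OO(\PP_{\omega-\mu},\OO(-2))$, and so $\chi(\HH_\mu)+\chi(\PP_{\omega-\mu})=0$. Subtracting, we find that $\HH/\bar\EE$ and $\bar\EE/\PP$ have the same total dimension.
\end{proof}

Call a graded $\BB$-module $\FF$ \emph{narrow} if it is torsion-free, $\FF_0$ and $\FF_\delta$ are globally generated, and $H^0(\FF_\omega)=H^0(\FF_{\omega+\delta})=0$. Let $z_1$ and $z_2$ be the points $t_1=0$ and $t_2=0$. Put
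$$\Phi_1=\BB_{z_1}[\theta_1/\theta_2],\qquad\Phi_2=\BB_{z_2}[\theta_4/\theta_5].$$

\begin{lemma}\label{narrow}
A narrow module is a direct sum of modules from a finite list. Each member of the list is either locally free, or of rank one and free away from one point $z_j$, with stalk a twist of $\Phi_j$ there. In the second case we call it \emph{singular at} $z_j$. Distinct members that are singular at $z_j$ have non-isomorphic stalks at $z_j$.
\end{lemma}

\begin{proof}
We may split $\FF$ over the two cosets of $\mathbb L$ and twist by $\delta$, so assume that it lives in $\mathbb L$. For $I\subset\{1,\dots,5\}$, let $\FF_I$ be the component of degree $\sum_{i\in I}x_i$. The $\theta_i$ embed all of these in $\GG=\FF_{\{1,\dots,5\}}=\FF_\omega(2)$. To give $\FF$ is to give an increasing family of subsheaves $\FF_I\subset\GG$ such that $\lambda_i$ kills $\FF_{I\cup\{i\}}/\FF_I$.

By narrowness, $\FF_\emptyset$ and $\GG$ are sums of copies of $\OO$ and $\OO(1)$. A summand $\OO(1)$ of $\FF_\emptyset$ is a summand of $\GG$. A projection $\GG\to\OO$ has a section with values in $\FF_\emptyset$. In either case we get an idempotent of $\GG$ with image in $\FF_\emptyset$, and it splits off a locally free summand of rank one.

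So assume that $\FF_\emptyset=\OO^r$ and $\GG=\OO(1)^r$. These form the canonical resolution of the torsion sheaf $\QQ=\GG/\FF_\emptyset$. It is thus enough to decompose $\QQ$, together with the images of the $\FF_I$, one point at a time. At $\lambda_3=0$ the stalk is semisimple, and it contributes copies of $\BB(x_3)$.

At $z_1$, let $t$ be a local parameter. We have two submodules with $t\QQ\subset\QQ_1,\QQ_2\subset\ker t$. Decompose the pair of subspaces of $\ker t/t\QQ$. The result is a sum of Jordan blocks of size $2$ with $\QQ_1=\QQ_2=t\QQ$, and of four kinds of one-dimensional blocks. The Jordan block and the two blocks with $\QQ_1\neq\QQ_2$ give locally free modules. The other two give modules with stalks $\Phi_1$ and $\Phi_1(x_1)$. The point $z_2$ is treated in the same way.
\end{proof}
\end{mysubsection}

\begin{mysubsection}{A rigid object}
The group $H^1(\BB_{-x_1-x_2})=H^1(\OO(-2))$ has a non-zero element $\eta$. By \eqref{bw}, it defines a triangle
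$$k\to J_1\to k\langle x_1+x_2\rangle\xrightarrow{\eta}k\langle\iota\rangle.$$
Define $J_2$ in the same way from $x_4+x_5$. Put
$$T_0=k\oplus k\langle c\rangle\oplus\bigoplus_{i=1}^5k\langle x_i\rangle\oplus J_1\oplus J_2,\qquad T=T_0\oplus T_0(\delta).$$
The first seven summands are modelled on the tilting bundle of Geigle and Lenzing on a weighted projective line \cite{GL}. The last two are needed because $\lambda_1=\lambda_2$ and $\lambda_4=\lambda_5$.

\begin{lemma}\label{test}
We have $\Ext^1(T,T)=0$. If $\Ext^1(T,X)=0$, then $\FF X$ is narrow.
\end{lemma}

\begin{proof}
We first check that $\FF T$ is locally free and narrow. For the first seven summands, this is read off from the formula for $\BB$. The map $\eta$ is zero on sheaves, so $\FF J_1$ is an extension of $\BB(x_1+x_2)$ by $\BB$. It is locally free, and $\FF_0J_1=\OO^2$.

By \eqref{bw}, $\Hom_\omega(k,k)=0$, and $\Hom_{\omega+x_1+x_2}(k,k)$ is spanned by $\theta_3\theta_4\theta_5$. This element multiplies $\BB_{-x_1-x_2}$ isomorphically onto $\BB_\omega$, so its product with $\eta$ is non-zero. Hence $\Hom_\omega(k,J_1)=0$, and $H^0(\FF_\omega J_1)=0$. The same applies to $J_2$.

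A narrow module is generically generated by its sections in degrees $0$ and $\delta$. It therefore has no non-zero map of degree $\omega$ to a narrow module. So $H^0(\HH_\omega(T,T))=0$. As $T(\delta)\cong T$, we also get $H^0(\HH_\iota(T,T))=0$. By \eqref{frob} and Serre duality, $H^1(\HH_0(T,T))=0$. Lemma \ref{compare} and \eqref{bw} now give $\Ext^1(T,T)=0$.

Suppose that $\Ext^1(T,X)=0$. Then $H^0(\HH_\iota(T,X))=0$ and $H^1(\HH_0(T,X))=0$. The summands $k$ and $k(\delta)$ give $H^0(\FF_{\omega+\delta}X)=H^0(\FF_\omega X)=0$. The summands $k\langle c\rangle$ and $k\langle c+\delta\rangle$ give $H^1(\FF_0X(-1))=H^1(\FF_\delta X(-1))=0$, which is global generation. At each point, every twist of $\BB$ is a summand of the stalk of $\FF T$. At $z_j$ this uses $J_j$. Since $\HH_\iota(T,X)$ has no sections, it has no torsion, and neither does $\FF X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic} for $n=5$]
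Let $X\in\DD$ be indecomposable with $\Ext^1(T,X)=0$. We claim that $\FF X$ is a sum of at most two members of the list in Lemma \ref{narrow}. Granting this, there are finitely many possibilities for $\FF X$. The number of generators of $X$ is the dimension of $\bigoplus_{a\in\A}\Hom_a(X,k)$, which is bounded by \eqref{serre} and \eqref{bw}. So Lemma \ref{root} applies.

We use the notation of Lemma \ref{compare} b). The kernel of $\EE_0\to\bar\EE_0$ has finite length. By \eqref{bw}, the ring $H^0(\bar\EE_0)$ is thus a quotient of $\End_\DD(X)$, and it is local.

Let $e$ be the projection of $\FF X$ onto a locally free summand, or onto the sum of all summands singular at $z_j$. At each point, either $e$ or $1-e$ lies in $\PP$. So $e\in H^0(\bar\EE_0)$, and $e$ is $0$ or $1$. We may therefore assume that $\FF X$ is a sum of $r$ modules, all singular at one point, say $z_1$.

Set $t_2=1$, so that the grading is by the finite group $\G/\Z c$. The endomorphism ring of $\Phi_1$ is $\Phi_1$. The maps that factor through free modules form the conductor $(\theta_1,\theta_2)$. The quotient $D=\Phi_1/(\theta_1,\theta_2)$ is a graded field with $D_0=\F$. So $\HH/\PP=\End_D(V)$ for a graded $D$-space $V$ of dimension $r$. By Lemma \ref{compare}, the subalgebra $R=\bar\EE/\PP$ has dimension $\frac12r^2\dim D$.

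The degree $0$ part of $\End_D(V)$ is a product of matrix algebras over $\F$, one for each member of the list that occurs in $\FF X$. So its elements lift to endomorphisms of $\FF X$. A lift of an element of $R_0$ lies in $H^0(\bar\EE_0)$. Hence $R_0$ is local.

Every homogeneous element of $R$ has a power in $R_0$, so it is a unit or nilpotent. The non-units therefore span a nilpotent graded ideal $\mathfrak r$, and $R/\mathfrak r$ is a graded division algebra. Let $r_1,r_2,\dots$ be the dimensions over $D$ of the non-zero quotients $\mathfrak r^iV/\mathfrak r^{i+1}V$. Each quotient is free over $R/\mathfrak r$, and $\mathfrak r$ is strictly block triangular. Hence
$$\frac{r^2}{2}=\frac{\dim R}{\dim D}\leq\min_ir_i+\sum_{i<j}r_ir_j.$$
This says that $\sum r_i^2\leq2\min r_i$. As $\sum r_i^2\geq r\min r_i$, we get $r\leq2$.
\end{proof}
\end{mysubsection}

\section{Groups with a finite UCT}\label{sec:exist}

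We now assemble the primes and prove Theorem \ref{exist}. For $Q=V_4$, $C_4$ or $C_8$, choose a $\Gamma_Q$-lattice $M_Q$ whose completion is the lattice of Theorem \ref{klein} or Theorem \ref{cyclic}. For $|Q|\leq2$, put $M_Q=0$. In all cases $M_Q$ is rigid, since $\Gamma_Q[1/2]$ is separable. By Propositions \ref{even} and \ref{transl}, there is a lattice object $X_Q\in\TT^Q$ with $\uK_0X_Q=M_Q$.

Let $E=Q\times L$, with $L$ cyclic of odd square-free order. For any subgroup $E'$ of $E$, let $P_{E'}$ be the external product of the objects $P$ of its Sylow subgroups. Its endomorphism ring $\Gamma_{E'}$ is the tensor product of their rings $\Gamma$. Put
$$C_E=(P_Q\oplus X_Q)\otimes P_L.$$

\begin{lemma}\label{elem}
There is $D_E\in\TT^E$ such that every $X\in\TT^E$ with $KK_*^E(C_E,X)$ torsion-free lies in $\add D_E$.
\end{lemma}

\begin{proof}
Fix a prime $p$, and write $E=E_p\times E'$ with $E_p$ the Sylow $p$-subgroup. For $X\in\TT^E$, put $X^{(p)}=(X\otimes P_{E'})\rtimes E'\in\TT^{E_p}$. The object $P_{E'}$ is self-dual, so
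$$KK_*^{E_p}(-,X^{(p)})\cong KK_*^E(-\otimes P_{E'},X).$$
Thus $\uK_iX^{(p)}$ is the restriction of $\uK_iX$ to $\Gamma_{E_p}$. The ring $\Gamma_{E'}\otimes\Z_p$ is separable over $\Z_p$. Hence
\begin{myeq}\label{split}
\uK_0X\otimes\Z_p\ \text{ is a summand of }\ \uK_0X^{(p)}\otimes\Gamma_{E'}\otimes\Z_p.
\end{myeq}
Projectivity is a local property, so \eqref{split} and Proposition \ref{even} show that $(\TT^E,P_E)$ satisfies (E).

Let $X$ be as in the statement. It is a lattice object, and $\uK_0X^{(2)}\in M_Q^\perp$ by Proposition \ref{transl}. By \eqref{split}, Theorems \ref{klein} and \ref{cyclic}, and Lemma \ref{prime}, the lattices $\uK_0X\otimes\Z_p$ have finite type for every $p$. They are projective for $p\nmid|E|$.

Choose a finite sum $D$ of such objects $X$, including $P_E$, that realizes all these indecomposables. Whether a lattice lies in $\add\uK_0D$ can be checked after completing at each prime. So $\uK_0X\in\add\uK_0D$ for all $X$, and we may take $D_E=D\oplus\Sigma P_E$.
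\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $E=Q\times L$ run through the subgroups of $G$ of the above form. If the Sylow $2$-subgroup is a cyclic direct factor of order $4$ or $8$, take only those $E$ that contain it. Every elementary subgroup of $G$ lies in some $E$. By Brauer's theorem, $1\in R(G)$ is a sum of characters induced from the groups $E$. So each $X\in\TT^G$ is a summand of $\bigoplus_E\Ind_E^G\Res_EX$.

Put $C_0=\bigoplus_E\Ind_E^GC_E$, which generates $\TT^G$. By adjunction and Lemma \ref{elem}, the class $\ZZ$ of Proposition \ref{crit} lies in $\add\bigoplus_E\Ind_E^GD_E$. It remains to show that $C_0\in\ZZ$.

By the double coset formula, $KK_*^G(C_0,C_0)$ is a sum of $KK$-groups between restrictions of $C_E$ and ${}^gC_{E'}$ to $E\cap{}^gE'$. This intersection is the product of $R=Q\cap{}^gQ'$ and a group of odd order. The odd factor contributes a tensor product with a free Abelian group. So we need $KK_*^R(X,X')$ to be torsion-free, where $X$ and $X'$ are the restrictions of $P_Q\oplus X_Q$ and of the conjugate of $P_{Q'}\oplus X_{Q'}$. These are lattice objects, and we apply Proposition \ref{transl} c).

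The case $R=1$ is clear. If $|R|=2$, then $\res$ and $\tr$ have torsion-free cokernels by Lemmas \ref{gysin} and \ref{rigid}, and Lemma \ref{prime} applies. Otherwise $R$ is a Sylow $2$-subgroup. Conjugation then preserves the completion of $M_R$: it acts trivially in the cyclic case, and it permutes the summands for $V_4$. The rigidity of $M_R$ finishes the proof.
\end{proof}

\section{Groups with no finite UCT}\label{sec:non}

A finite UCT limits the number of cones needed to build lattices over certain group rings. We show that the limit is exceeded for the remaining $2$-groups.

\begin{lemma}\label{cone}
Suppose that $G$ has a finite UCT. Let $H\leq G$ be a $2$-group, and $Z\leq H$ a central subgroup with $H/Z$ Abelian. Put $R=\Z_2[\widehat Z\times H/Z]$. Then there is $U\in D^b(\operatorname{mod}R)$ such that every $R$-lattice is a summand of the cone of a morphism in $\add U$.
\end{lemma}

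\begin{proof}
Let $P=C(G/Z)$. The ring $B'=KK_0^G(P,P)$ is torsion-free, and $KK_1^G(P,P)=0$. The double cosets of $Z$ inside $H$ span a subring $B=\Z[\widehat Z\times H/Z]$, and the others span a complementary $B$-bimodule. Every $R$-lattice is the completion of a $B$-lattice $N$, and $N$ is a $B$-summand of the $B'$-lattice $N'=(N\otimes_BB')/\text{torsion}$.

Realize a presentation of $N'$ in $\add P$, and let $X$ be its cone. Then $KK_0^G(P,X)=N'$, and $KK_1^G(P,X)$ is torsion-free. For compact objects the $\Ext$ terms in \eqref{uct} are finite, so for $(P,X)$ and $(P,\Sigma X)$ they vanish. Hence $\RHom_\Lambda(hP,hX)\cong N'$ in $D^b(\operatorname{mod}B)$.

By Lemma \ref{pd}, $hP$ and $hX$ have projective resolutions of length $1$. So $N'$ is the cone of a morphism in $\add\RHom_\Lambda(hP,\Lambda)$. Now complete at $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
A $2$-group outside the list contains a subgroup $H$ that is non-cyclic of order $8$ or cyclic of order $16$. We rule out both, using Lemma \ref{cone}. The ring $R$ is Gorenstein of dimension $1$, so every object of its singularity category is a shift of a lattice. That category therefore has Rouquier dimension at most $1$.

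If $H$ is non-cyclic of order $8$, choose a central $Z$ of order $2$ with $H/Z\cong V_4$. Then $R=\Z_2[C_2^3]$ is a complete intersection of codimension $3$. For a complete local complete intersection, the singularity category has dimension at least the codimension minus one \cite[Corollary 5.10]{BIKO}. This is a contradiction.

If $H=C_{16}$, choose $Z=C_4$, so that $R=\Z_2[C_4\times C_4]$. We use a two-parameter family of modules, following Oppermann \cite{Op}. Make $A=(\Z/8)[a,b]$ an $R$-module by letting the two generators act as $1+2a$ and $1+2b$. The Tate cohomology groups $\widehat{\Ext}{}^i_R(U,A)$ are finitely generated $A$-modules.

Apply generic freeness over $\F_2[a,b]$ to the quotients of their $2$-adic filtrations, for $i=0,1$. We obtain a finite unramified extension $O$ of $\Z_2$ and $a_0,b_0\in O$ with the following property. If $A'$ is the localization of $O\otimes A$ at $(2,a-a_0,b-b_0)$, then $a-a_0,\,b-b_0$ is a weakly regular sequence on $\widehat{\Ext}{}^i_R(U,A')$ for $i=0,1$.

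Put $M=A'/(a-a_0,b-b_0)\cong O/8$. By regularity, $\widehat{\Ext}{}^{-1}(U,A')\to\widehat{\Ext}{}^{-1}(U,M)$ is onto. Let $\kappa_a,\kappa_b\in\Ext_R^1(M,M)$ be the classes of
$$A'/\big((a-a_0)^2,\,b-b_0\big)\quad\text{and}\quad A'/\big(a-a_0,\,(b-b_0)^2\big).$$
Both classes kill every map $U[1]\to M$ in the singularity category.

The module $M$ is the shift of a lattice. So it is a summand of an object $M'$ in a triangle $U_0[1]\to M'\to U_1[2]$, with $U_i\in\add U$. It follows that $\kappa_b$ factors through a map $U_1[2]\to M[1]$, and hence $\kappa_a\kappa_b=0$. This holds in $\Ext^2_R(M,M)$, which agrees with Tate cohomology because $2>\dim R$.

Now restrict to $\Z_2[x,y]$, where the generators are $1+x$ and $1+y$. The product comes from $\Ext^2_{O[x,y]}(M,M)$. This group injects into $\Ext^2_{\Z_2[x,y]}(M,M)$, since $O$ is separable over $\Z_2$. We have $M=O[x,y]/(8,x-2a_0,y-2b_0)$. So its $\Ext$ algebra over $O[x,y]$ is the exterior algebra over $O/8$ on classes $\epsilon_8,\epsilon_x,\epsilon_y$ dual to the three equations. In these terms $\kappa_a=2\epsilon_x$ and $\kappa_b=2\epsilon_y$. Their product $4\epsilon_x\epsilon_y$ is non-zero, which is again a contradiction.
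\end{proof}

\begin{thebibliography}{99}
\bibitem{Au1} M. Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.
\bibitem{Au2} M. Auslander, Functors and morphisms determined by objects, in \emph{Representation theory of algebras}, Dekker, 1978.
\bibitem{BG} S. Basu and S. Ghosh, Equivariant cohomology for cyclic groups of square-free order, arXiv:2006.09669.
\bibitem{Be} A. Beligiannis, Relative homological algebra and purity in triangulated categories, J. Algebra 227 (2000).
\bibitem{BIKO} P. A. Bergh, S. B. Iyengar, H. Krause and S. Oppermann, Dimensions of triangulated categories via Koszul objects, Math. Z. 265 (2010).
\bibitem{BDM} S. Bouc, I. Dell'Ambrogio and R. Martos, A general Greenlees--May splitting principle, arXiv:2405.18885.
\bibitem{BIKR} I. Burban, O. Iyama, B. Keller and I. Reiten, Cluster tilting for one-dimensional hypersurface singularities, Adv. Math. 217 (2008).
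\bibitem{BW} J. Burke and M. E. Walker, Matrix factorizations in higher codimension, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory}, Vol. I, Wiley, 1981.
\bibitem{De} I. Dell'Ambrogio, Equivariant Kasparov theory of finite groups via Mackey functors, J. Noncommut. Geom. 8 (2014).
\bibitem{Di} E. Dieterich, Group rings of wild representation type, Math. Ann. 266 (1983).
\bibitem{EM} S. Endo and T. Miyata, Integral representations with trivial first cohomology groups, Nagoya Math. J. 85 (1982).
\bibitem{GS} J. Gabe and G. Szab\'o, The dynamical Kirchberg--Phillips theorem, Acta Math. 232 (2024).
\bibitem{GL} W. Geigle and H. Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, Lecture Notes in Math. 1273, 1987.
\bibitem{Gu} T. H. Gulliksen, A change of ring theorem with applications to Poincar\'e series and intersection multiplicity, Math. Scand. 34 (1974).
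\bibitem{IY} O. Iyama and Y. Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, Invent. Math. 172 (2008).
\bibitem{Ko} M. K\"ohler, \emph{Universal coefficient theorems in equivariant KK-theory}, Ph.D. thesis, G\"ottingen, 2010.
\bibitem{Me} R. Meyer, On the classification of group actions on C*-algebras up to equivariant KK-equivalence, arXiv:1906.11163.
\bibitem{MN1} R. Meyer and G. Nadareishvili, A universal coefficient theorem for actions of finite groups on C*-algebras, arXiv:2406.11787.
\bibitem{MN2} R. Meyer and G. Nadareishvili, A universal coefficient theorem for actions of finite cyclic groups of square-free order on C*-algebras, arXiv:2604.12529.
\bibitem{MNe} R. Meyer and R. Nest, Homological algebra in bivariant K-theory and other triangulated categories. I, in \emph{Triangulated categories}, Cambridge Univ. Press, 2010.
\bibitem{Op} S. Oppermann, Lower bounds for Auslander's representation dimension, Duke Math. J. 148 (2009).
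\bibitem{RR} C. M. Ringel and K. W. Roggenkamp, Diagrammatic methods in the representation theory of orders, J. Algebra 60 (1979).
\bibitem{RS} J. Rosenberg and C. Schochet, The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor, Duke Math. J. 55 (1987).
\bibitem{Sj} G. Sj\"odin, A set of generators for $\mathrm{Ext}_R(k,k)$, Math. Scand. 38 (1976).
\end{thebibliography}

\end{document}
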